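# Exact high-energy growth of all tree-level amplitudes of ghost-free bimetric theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghost-free bimetric theory couples a massless graviton to a massive one. Its $2\to2$ tree amplitudes were recently computed in full and grow as $E^6$. We determine the exact fixed-angle growth of the tree amplitudes with any number $N$ of external states, of which any number $k$ are massive, for all values of the parameters. For $k\ge2$ and $\beta_1\neq\beta_3$ the exponent is $\min(2N-2,\,4k-6)$. Two softer laws hold when $\beta_1=\beta_3\neq0$ and when $\beta_1=\beta_3=0$. The second involves a coupling of the helicity-0 mode to the Bel–Robinson tensor, which the decoupling limit does not capture. The $\Lambda_3$ growth $E^{2N-2}$ cannot be tuned away at any even $N$, and at odd $N$ it disappears precisely when $\beta_1=\beta_3=0$. We also reduce every amplitude with three massive states to an amplitude of six-dimensional general relativity and one form factor.

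## 1 Introduction

The potential of de Rham, Gabadadze and Tolley [1] gives the graviton a mass without introducing a ghost. Hassan and Rosen showed that it also gives a consistent interaction between two dynamical metrics [2]. Around flat space, this bimetric theory contains a massless spin-2 particle $G$ and a spin-2 particle $M$ of mass $m$. The longitudinal polarisations of $M$ make amplitudes grow with energy, which limits the validity of the theory [3].

Four-particle scattering is well understood. Cheung and Remmen computed it in massive gravity [4]. Bonifacio and Hinterbichler used it to show that $\Lambda_3=(m_{\rm Pl}m^2)^{1/3}$ is the highest cutoff of a unitary, parity-conserving theory with the bimetric spectrum [5]. Most recently, Herber, Flinckman and Hassan obtained all 199 inequivalent $2\to2$ amplitudes of bimetric theory [6]. They found that the number of massive legs controls the parameter dependence, and that no tuning removes the maximal growth $E^6$.

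At higher multiplicity, the decoupling limit [1,7,8] implies the upper bound $E^{2N-2}$. This bound does not say which processes attain it, or how fast the others grow. We answer both questions.

The method combines several established tools: classical solutions as generating functions for trees [9], Stückelberg fields defined through geodesics [10], Galileon duality [11,12] and the soft-graviton theorem [13]. The new steps are a power counting that tracks where the external gravitons enter a diagram, and a construction of amplitudes that attain the resulting bounds.

### 1.1 Summary of results

Let $\mathcal A_{k,r}$ be a tree amplitude with $k$ massive and $r$ massless states, with $N=k+r\ge4$. Let $\Gamma(k,r)$ be the largest power of $E$ that occurs at generic fixed angles, maximised over helicities. Normalise the background to $g=f=\eta$ and set $\beta_\pm=\beta_1\pm\beta_3$.

It is known that $\mathcal A_{0,r}$ agrees with general relativity and that $\mathcal A_{1,r}=0$ [6,14]. Our main result is that, for every $k\ge2$, the exponent is given by Table 1.

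| Parameters | $k$ even | $k$ odd |
|---|---|---|
| $\beta_-\ne0$ | $\min(2N-2,\ 4k-6)$ | $\min(2N-2,\ 4k-6)$ |
| $\beta_-=0,\ \beta_+\neq0$ | $\min(2N-2,\ 3k-4)$ | $\min(2N-2,\ 3k-7)$ |
| $\beta_-=\beta_+=0$ | $\min(N+k-2,\ 3k-4)$ | $\min(N+k-3,\ 3k-7)$ |

*Table 1. The exact exponent $\Gamma(k,r)$, for $m^2>0$ and finite nonzero Planck masses $m_g,m_f$. The one exception is $\beta_-=0$ with $m_g=m_f$, where all amplitudes with odd $k$ vanish by symmetry.*

For $N=4$ this reproduces the maximal growth found in each sector in [6]. We also obtain the finite-energy formula (5.3) for three massive legs and any number of gravitons.

### 1.2 Outline

Section 2 writes the potential symmetrically in the two metrics, and Section 3 expands the action around a Ricci-flat background. Section 4 proves the upper bounds and gives two rules for passing to higher multiplicity. Section 5 shows that the bounds are attained, and Section 6 discusses the scope of the results. Two calculations are deferred to the appendices.

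### 1.3 Conventions

The signature is mostly plus, $[\nabla_\mu,\nabla_\nu]\xi^\alpha=R^\alpha{}_{\beta\mu\nu}\xi^\beta$, and momenta are incoming. We write $[B]$ for the trace of a matrix and $e_n(B)$ for its elementary symmetric polynomials, and set $X^{(n)}(B)=\partial e_{n+1}/\partial B$. The linearised Einstein tensor is $\mathcal Eh$. The symbol $\simeq$ denotes equality up to total derivatives.

## 2 Ghost-free bimetric theory

The action is

$$
S=\int d^4x\Big[m_g^2\sqrt{-g}\,R(g)+m_f^2\sqrt{-f}\,R(f)-2m_0^4\sqrt{-g}\,\mathcal U\Big],\qquad 
\mathcal U=\sum_{n=0}^4\beta_ne_n\big(\sqrt{g^{-1}f}\big).\tag{2.1}
$$

A constant rescaling of $f$ brings any proportional Minkowski solution to $g=f=\eta$. The background equations then fix $\beta_0$ and $\beta_4$. With $Y=\sqrt{g^{-1}f}-1$ and $\beta_{\rm FP}=\beta_1+2\beta_2+\beta_3>0$, one has [6]

$$
\mathcal U=-\beta_{\rm FP}e_2(Y)+\tfrac12(\beta_--3\beta_{\rm FP})e_3(Y)+\tfrac12(2\beta_--\beta_+-3\beta_{\rm FP})e_4(Y).\tag{2.2}
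$$

As in [6], let $m_{\rm Pl}^2=m_g^2+m_f^2$, $q=m_f/m_g$ and $Q_\pm=q\pm q^{-1}$. We also define

$$
a=\frac{\beta_+}{\beta_{\rm FP}},\quad b=\frac{\beta_-}{\beta_{\rm FP}},\quad \rho=\frac{Q_-}{Q_+},\quad m_*=\frac{m_{\rm Pl}}{Q_+},\quad u_\pm=\frac{1\mp\rho}{2}.\tag{2.3}
$$

Then $|\rho|<1$ and $m^2=m_0^4\beta_{\rm FP}/m_*^2$. Writing $g_-=g$ and $g_+=f$, the Einstein–Hilbert term of $g_\pm$ has coefficient $m_*^2/u_\pm$.

### 2.1 Symmetric form of the potential

Take vielbeins $v_\pm$ for the two metrics, and set $C=\frac12(v_++v_-)$, $D=\frac12(v_+-v_-)$ and $Z=C^{-1}D$. Choose the Lorentz frames so that the antisymmetric part $\mathcal F$ of $C^T\eta D$ vanishes. Then $Y=2Z(1-Z)^{-1}$.

Expanding $\det(1+(\theta+t)B)$ in $t$ gives

$$
\det(1+\theta B)\,e_n\big(B(1+\theta B)^{-1}\big)=\sum_{j\ge n}\binom jn\theta^{j-n}e_j(B).\tag{2.4}
$$

With $\theta=-1$, this turns the potential term of (2.1) into $+8m^2m_*^2W$, where

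$$
W=\det C\,\big(e_2(Z)-b\,e_3(Z)+2a\,e_4(Z)\big).\tag{2.5}
$$

Exchanging the metrics sends $Z\to-Z$, so $W$ is exchange symmetric when $b=0$.

The polynomial (2.5) is stationary under relative Lorentz rotations at $\mathcal F=0$ [15]. It may therefore be evaluated in other frames with an error $O(\mathcal F^2)$. At lowest order $Z$ is the symmetric part of $D$, so the correction to be added starts with $\frac12[\mathcal F^2]$.

## 3 Expansion of the bimetric action

### 3.1 Background and Stückelberg fields

Any Ricci-flat metric $\bar g$ gives a solution $g=f=\bar g$. Take $\bar g$ to be the perturbative solution generated by $r$ plane gravitational waves. Then $\mathcal A_{k,r}$ is the part of the $k$-point tree amplitude on this background that is linear in each wave [9].

We introduce Stückelberg fields symmetrically:

$$
g_\pm=\phi_\pm^*(\bar g+h_\pm),\qquad \phi_\pm(x)=\exp_x(\pm\xi),\qquad \xi_\mu=A_\mu+\partial_\mu\pi.\tag{3.1}
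$$

The exponential map and the index of $\xi$ refer to the mean metric $\hat g=\bar g+\frac12(h_++h_-)$. This substitution adds only gauge redundancy, and $\xi$ drops out of the Einstein–Hilbert terms.

Write $\chi=h_+-h_-$ and $\sigma=\frac12\xi^2$. Split $B^\mu{}_\nu=\nabla_\nu\xi^\mu$ into its symmetric part $\Pi$ and antisymmetric part $F$. Only $A$ contributes to $F$. Two properties follow.

- For $b=0$, $W$ is invariant under $(\xi,\chi)\to(-\xi,-\chi)$ at fixed $\hat g$.
- On flat space with $h_\pm=0$, the polynomial (2.5) with $v_\pm=\partial\phi_\pm$ is a total derivative for any maps $\phi_\pm$. Hence $W\simeq O(F^2)$, and configurations with $A=0$ are stationary under all changes of the maps.

In the latter setting $Z=\Pi+O(\xi^3)$, so the cubic term is $W_3=-b\,e_3(\Pi)$. Using $e_3(B)\simeq0$ gives $W_3\simeq b([\Pi F^2]-\frac12[\Pi][F^2])$. When both vectors are on shell, $F^2-\frac14[F^2]$ is conserved, and the $\pi AA$ vertex becomes

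$$
W_{\pi AA}\simeq-\tfrac b4\,\Box\pi\,[F^2].\tag{3.2}
$$

### 3.2 Scalar and tensor interactions in flat space

We next put the known decoupling limit [1,8] into a convenient form. Set $\bar g=\eta$ and $A=0$. Define the Galileon dual fields [11] by

$$
\pi_\theta(x+\theta\partial\pi)=\pi(x)+\theta\sigma(x),\qquad \pi_\pm\equiv\pi_{\pm1}=\pi\mp\sigma+O(\pi^3).\tag{3.3}
$$

These transformations compose by addition of $\theta$. They satisfy $\partial\pi_\theta=\partial\pi$ and $\delta\pi_\theta=\delta\pi$ at corresponding points.

Let $\langle\cdots\rangle$ be the symmetric multilinear form with $\langle C^4\rangle=\det C$, so that $W=6\langle C^2D^2\rangle-4b\langle CD^3\rangle+2a\langle D^4\rangle$. Varying one vielbein and using $C=v_\pm\mp D$ gives

$$
\delta W=\big\langle\delta v_\pm\big(\pm6Dv_\pm^2-6(1\pm b)D^2v_\pm+4(b\pm a)D^3\big)\big\rangle .
$$

By stationarity, the dependence of $\phi_\pm$ on $h_\pm$ does not matter at linear order. In the coordinates $\phi_\pm(x)$ we have $v_\pm=1$, $\delta v_\pm=\frac12h_\pm$ and $D=\partial\partial\pi_\pm$. Now use $\mathcal E(\pi\eta)=X^{(1)}$ and $\mathcal E(\partial\pi\partial\pi)=-X^{(2)}$. The terms of $\mathcal L/m_*^2$ linear in $h_\pm$ are

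$$
2m^2\sum_\pm h_\pm\cdot\Big(\mathcal EH_\pm+2(b\pm a)X^{(3)}(\partial\partial\pi_\pm)\Big),\qquad 
H_\pm=\pm\big(\pi_\pm\eta+\theta_\pm\partial\pi_\pm\partial\pi_\pm\big),\tag{3.4}
$$

where $\theta_\pm=b\pm1$. The kinetic terms are $-h_\pm\cdot\mathcal Eh_\pm/2u_\pm$, so we shift

$$
h_\pm=h'_\pm+2m^2u_\pm H_\pm .\tag{3.5}
$$

The kinetic terms and (3.4) then leave the tensor coupling

$$
4m^2\sum_\pm(b\pm a)\,h'_\pm\cdot X^{(3)}(\partial\partial\pi_\pm)\tag{3.6}
$$

and a scalar action. To evaluate the latter, use $\partial\cdot X^{(n)}=0$, $[X^{(n)}]=(4-n)e_n$ and $[\Pi X^{(n)}]=(n+1)e_{n+1}$. With $d_\pm=a\pm b$, the result is

$$
2m^4\sum_\pm u_\pm\,\pi_\pm\Big(3e_1-4\theta_\pm e_2+(3\theta_\pm^2+4d_\pm)e_3-16d_\pm\theta_\pm e_4\Big)(\partial\partial\pi_\pm).\tag{3.7}
$$

The fields $\pi_\pm$ are duals of the single field $\tilde\pi=\pi_{-b}$, with parameters $\theta_\pm$. Vary (3.7) using $\delta(\pi e_n)\simeq(n+1)e_n\delta\pi$, and apply (2.4). The $e_2$ terms cancel, so (3.7) is equivalent to

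$$
12m^4\,\tilde\pi\big(\tfrac12e_1+\tfrac14c_3e_3+\tfrac15c_4e_4\big)(\partial\partial\tilde\pi),\tag{3.8}
$$

with

$$
\begin{aligned}
c_3&=\sum_\pm u_\pm\big(\tfrac83d_\pm-\theta_\pm^2\big)=-\tfrac13\big(3+3b^2+2\rho b-8a\big),\\
c_4&=-\tfrac83\sum_\pm u_\pm d_\pm\theta_\pm=\tfrac83\big(\rho(a+b^2)-b(1+a)\big).
\end{aligned}\tag{3.9}
$$

Finally, put $h_+=h_-=h$ with $\mathcal Eh=0$ in (3.4). This gives the order-$m^2$ coupling of one external graviton to any number of off-shell scalars:

$$
4m^2\sum_\pm(b\pm a)J[\pi_\pm],\qquad J[\pi]=\int h\cdot X^{(3)}(\partial\partial\pi).\tag{3.10}
$$

### 3.3 Quadratic and cubic terms on a Ricci-flat background

For general $\bar g$ and $A$, we define the shift (3.5) by

$$
H_\pm=\pm\pi\bar g+(1\pm b)\xi\xi-\sigma\bar g+\dots,
$$

where the dots are the cubic and higher terms of the flat expression (3.4).

The quadratic potential is $W_2=\sqrt{-\bar g}\,e_2(\Pi+\frac14\chi)$. For any metric,

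$$
e_2(\Pi)\simeq\tfrac12R_{\mu\nu}\xi^\mu\xi^\nu+\tfrac12[F^2].\tag{3.11}
$$

The identity $\mathcal E(\pi\bar g)=X^{(1)}(\nabla\nabla\pi)$ holds on Ricci-flat spaces. The quadratic Lagrangian, divided by $m_*^2\sqrt{-\bar g}$, is therefore

$$
-\sum_\pm\frac{h'_\pm\cdot\mathcal Eh'_\pm}{2u_\pm}+4m^2[F^2]-6m^4(\partial\pi)^2+\dots\tag{3.12}
$$

The omitted terms vanish as $m\to0$ with $h'_\pm$, $mA$ and $m^2\pi$ fixed. We call these the normalised fields.

For $b=0$ there is a further cancellation at cubic order. Exchange symmetry forbids $\xi^3$ and $\chi\xi^2$ terms in $W$. The $h\xi^2$ terms thus follow by varying (3.11) with respect to $\hat g$. They are

$$
2m^2(h_++h_-)\cdot\mathcal E(\xi\xi-\sigma\bar g)+O(m^2hF^2).\tag{3.13}
$$

The quadratic part of the shift, inserted in the kinetic terms, cancels the first term of (3.13). Inserted in the mixing term $2m^2\chi\cdot X^{(1)}(\Pi)$, it gives a multiple of

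$$
(\xi\xi-\sigma\bar g)\cdot X^{(1)}(\Pi)=-\nabla_\mu(\sigma\xi^\mu)\simeq0.\tag{3.14}
$$

Every remaining cubic vertex is finite as $m\to0$ in terms of the normalised fields.

### 3.4 Quartic terms for $\beta_1=\beta_3=0$

Set $a=b=0$ and $h_\pm=0$. Define $\mathcal R_{\alpha\beta}=R_{\alpha\mu\beta\nu}\xi^\mu\xi^\nu$ and $\mathcal R'_{\alpha\beta}=(\nabla_\lambda R_{\alpha\mu\beta\nu})\xi^\lambda\xi^\mu\xi^\nu$. Both are traceless.

In frames parallel transported along $\exp_x(t\xi)$, the vielbeins $v_\pm$ are Jacobi fields at $t=\pm1$, with initial value $1$ and initial derivative $B$. The Jacobi equation gives, through cubic order,

$$
C=1-\tfrac12\mathcal R,\qquad D=B-\tfrac16(\mathcal RB+\mathcal R').
$$

Hence $Z=B+\frac13\mathcal RB-\frac16\mathcal R'$, and $\mathcal F$ is the antisymmetric part of $B-\frac23\mathcal RB$. Including the correction $\frac12[\mathcal F^2]$, and suppressing $\sqrt{-\bar g}$, we obtain

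$$
W_4=\tfrac13[B][\mathcal RB]-\tfrac13[\mathcal RB^2]+\tfrac16[\mathcal R'B]-\tfrac23[F\mathcal RB]+O(F^2).\tag{3.15}
$$

For $A=0$, Appendix A reduces this to

$$
W_4\simeq\tfrac16\Big([\mathcal R^2]-\tfrac1{16}(\xi^2)^2R_{\alpha\mu\beta\nu}R^{\alpha\mu\beta\nu}\Big).\tag{3.16}
$$

This is a multiple of the Bel–Robinson tensor contracted with four factors of $\partial\pi$.

## 4 Computation of scattering amplitudes

At fixed $q,a,b$, dimensional analysis shows that a term growing as $E^\Gamma$ has coefficient $m_{\rm Pl}^{2-N}m^{2-\Gamma}$. We may therefore study $m\to0$, with the momenta tending to a generic massless configuration.

The leading coefficient is a rational function of the spinors of that configuration. If it is nonzero for some complex momenta, it is nonzero for generic physical momenta.

### 4.1 Polarisations and propagators

We fix the gauge with flat derivatives, so that gauge fixing produces no vertices. In the standard gauge [16], each normalised field has a propagator equal to an $m$-independent tensor divided by $p^2$ or $p^2+m^2$.

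A massive external state has $h'_\pm=\pm u_\pm\chi'$. Its polarisation is proportional to

$$
\chi'_{\mu\nu}+4\partial_{(\mu}A_{\nu)}+4\partial_\mu\partial_\nu\pi+2m^2\pi\eta_{\mu\nu}.
$$

We define helicity using a null vector $\zeta$, with longitudinal polarisation $\epsilon_L=p/m+m\zeta/(\zeta\cdot p)$. This basis is unitarily related to the usual one, so it gives the same $\Gamma$. The polarisation tensors are proportional to

$$
\epsilon_\pm\epsilon_\pm,\qquad \epsilon_\pm\epsilon_L+\epsilon_L\epsilon_\pm,\qquad \frac{2pp}{m^2}-\eta+\frac{3(p\zeta+\zeta p)}{\zeta\cdot p}+O(m^2).
$$

Thus helicities $\pm2$, $\pm1$ and $0$ are represented by finite values of $\chi'$, $mA$ and $m^2\pi$, respectively. The admixtures of the other normalised fields are $O(m)$. We denote these states by $T$, $A$ and $\pi$.

### 4.2 Interaction vertices and upper bounds

Propagators and external states are finite as $m\to0$. By (3.12), so are the background insertions on a line. Only vertices with $n\ge3$ fluctuation legs can be singular.

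Consider such a vertex, arising from a term $m^{2p}(h')^lA^v\pi^w$ with $n=l+v+w$. Let $j$ be the number of external gravitons that enter it through $\bar g$. In normalised fields its coefficient scales as $m^{-2(n-2)-x}$, where

$$
x=4-2(p+l)-v.\tag{4.1}
$$

We call $x$ the excess of the vertex. The shift (3.5) preserves $p+l$. The terms with $p+l=1$ are exactly those of $W$ at $h_\pm=0$, and only they can have positive excess. Section 3 now gives three restrictions.

**(i) Always $x\le2$, and $x\le0$ if $j=0$.** The second statement holds because $W\simeq O(F^2)$ in flat space.

**(ii) If $b=0$, then $x\le0$ for odd $n$, and $x\le-2$ for $n=3$.** The first statement holds because $W$ at $h_\pm=0$ is even in $\xi$. The second is the result of Section 3.3.

**(iii) If $a=b=0$, then $x\le j$, and $x\le j-1$ for odd $n$.** A vertex with $j=1$ and $x=2$ belongs to (3.10), which vanishes. Given (i) and (ii), it remains to exclude odd vertices with $j=x=0$. These could only come from (3.6) or (3.8). The former vanishes, and the latter is even because $\tilde\pi=\pi$ and $c_4=0$.

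A tree with $k$ external fluctuation legs has $\sum(n-2)=k-2$ and $\sum j\le r$. Its growth is at most $E^{2k-2+\sum x}$. Hence

$$
\Gamma(k,r)\le2k-2+x_*(k,r),\tag{4.2}
$$

where

$$
x_*=\begin{cases}
\min(2r,\,2k-4),&b\ne0,\\
\min(2r,\,k-2),&b=0,\ a\neq0,\ k\text{ even},\\
\min(2r,\,k-5),&b=0,\ a\neq0,\ k\text{ odd},\\
\min(r,\,k-2),&a=b=0,\ k\text{ even},\\
\min(r-1,\,k-5),&a=b=0,\ k\text{ odd}.
\end{cases}\tag{4.3}
$$

The first argument of each minimum follows from (i) and (iii), since odd $k$ requires an odd vertex. For the second argument, a tree has at most $k-2$ vertices with $n\geq3$, which gives $2k-4$. When $b=0$, (i) and (ii) give $x\le n-2$ for even vertices and $x\le n-5$ for odd ones. Summing gives $k-2$ and $k-5$.

The right-hand side of (4.2) is the entry of Table 1. We call an amplitude *maximal* if it attains this bound.

### 4.3 Passing to higher multiplicity

**Adding a graviton.** We have

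$$
\Gamma(k,r+1)\ge\Gamma(k,r).\tag{4.4}
$$

To see this, give the extra graviton momentum $\tau\ell$. After multiplication by $\tau$ and a power of $m$, every diagram is analytic near $\tau=m=0$. The soft limit therefore commutes with the Laurent expansion in $m$. By the soft theorem [13], the residue at $\tau=0$ is proportional to $\mathcal A_{k,r}\sum_i(\epsilon\cdot p_i)^2/(\ell\cdot p_i)$. The sum is generically nonzero at $m=0$, which proves (4.4).

**Joining two amplitudes.** Let $\mathcal A_L$ and $\mathcal A_R$ be maximal amplitudes, each with at least four legs and a leg of helicity zero. Joining these two legs gives a process with $k=k_L+k_R-2$ and $r=r_L+r_R$. *If $x_*(k,r)=x_*(k_L,r_L)+x_*(k_R,r_R)$, its amplitude is maximal.*

Let $P$ be the momentum in the joining channel, and multiply the amplitude by $m^{2k-4+x_*}$. Each diagram then has a finite limit as $m\to0$, as do its residues at $P^2=-m^2$ and $P^2=0$. The limiting amplitude has a residue at $P^2=0$ equal to the sum of these two limits. We must exclude a cancellation between the exchanged states.

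At finite $m$, each residue is a sum over helicities $h$ of products of on-shell amplitudes. Rotate all momenta and polarisations on one side by an angle $\varphi$ in the plane orthogonal to $P$ and $\zeta$. This preserves the on-shell conditions and the external helicities. It multiplies the term with exchanged helicity $h$ by $e^{ih\varphi}$.

The $\varphi$-independent part therefore comes only from the helicity-0 state of $M$. By the hypothesis on $x_*$, its limit is the product of the leading coefficients of $\mathcal A_L$ and $\mathcal A_R$. This is nonzero, so the limiting amplitude is nonzero.

## 5 Results

### 5.1 Two or three massive states

Here it is simplest to set $\xi=0$ and $h_\pm=\pm u_\pm\chi$, with $\chi=\kappa Q_+M$ and $\kappa=\sqrt2/m_{\rm Pl}$. On a Ricci-flat background, the linear equations make $M$ transverse and traceless, with

$$
(\nabla^2-m^2)M_{\mu\nu}+2R_{\mu\alpha\nu\beta}M^{\alpha\beta}=0.\tag{5.1}
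$$

Compare this with general relativity for a metric $g_{\mu\nu}(x,y)dx^\mu dx^\nu+d\vec y^{\,2}$. Its Lagrangian is

$$
m_{\rm Pl}^2\sqrt{-g}\,\Big(R+\tfrac14[g^{-1}\partial_ig]^2-\tfrac14[(g^{-1}\partial_ig)^2]\Big),\tag{5.2}
$$

where $\partial_i=\partial/\partial y^i$. A mode $M(x)e^{i\vec m\cdot\vec y}$ with $\vec m^2=m^2$ has the same quadratic action as in bimetric theory. It solves the higher-dimensional linearised equations whenever $M$ is a transverse traceless solution of (5.1).

Consequently $\mathcal A_{2,r}$ is a five-dimensional graviton amplitude. This is the familiar description of a single massive line by dimensional reduction [17].

The amplitude $\mathcal A_{3,r}$ is the cubic action evaluated on three solutions of (5.1). Let $S_3$ be the cubic term of $\int\sqrt{-g}R$ at $g=\bar g+\kappa M$. The two Einstein–Hilbert terms sum to $-Q_-m_{\rm Pl}^2S_3$. In the potential,

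$$
Z=\tanh\big(\tfrac14\log g^{-1}f\big)=\tfrac14\chi+\tfrac\rho8\chi^2+O(\chi^3).
$$

For traceless $\chi$ this gives $W_3=-\sqrt{-\bar g}\,(\frac\rho{32}+\frac b{192})[\chi^3]$. The cubic action is therefore

$$
-Q_-m_{\rm Pl}^2\Big(S_3+\frac{m^2\kappa^3}4\int\sqrt{-\bar g}\,[M^3]\Big)-\frac{\kappa\,bQ_+m^2}{12}\int\sqrt{-\bar g}\,[M^3].
$$

The $y$-derivative terms in (5.2) have cubic part $\frac12\kappa^3[M\partial_iM\partial_iM]\simeq\frac14m^2\kappa^3[M^3]$. The first bracket is thus exactly the cubic action of higher-dimensional gravity, and

$$
\mathcal A_{3,r}=-Q_-\,\mathcal M^{(6)}_{r+3}-\tfrac12\kappa\,bQ_+m^2\,\mathcal T_r .\tag{5.3}
$$

Here $\mathcal M^{(6)}$ is the six-dimensional graviton amplitude with coupling $\kappa$, which is known in closed form [18]. All polarisations are four-dimensional. The three massive legs have extra momenta of length $m$ summing to zero, and the other legs have none.

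The form factor $\mathcal T_r$ is the multilinear part of $\int\sqrt{-\bar g}\,[M_1M_2M_3]$, obtained by iterating the linear equation (5.1). For $r=0$, (5.3) reduces to the relation between the known cubic vertices of [5] and [19].

To evaluate $\mathcal T_1$, take a graviton with momentum $\ell$ and polarisation $\epsilon\epsilon$, and set $\mathsf f=\ell\epsilon-\epsilon\ell$. In the symmetric frame, its spin connection is $-\frac i2\kappa\,\epsilon_\mu\mathsf f$ and its Riemann tensor is $\frac12\kappa\,\mathsf f\otimes\mathsf f$.

Massive polarisations are spanned by tensors $w_iw_i$ with $w_i$ null and transverse. By (5.1), the first correction to the frame components of $M_i$ is $\kappa w'_iw'_i/(2p_i\cdot\ell)$, where $w'_i=(\epsilon\cdot p_i+\mathsf f)w_i$. Hence

$$
\mathcal T_1=\kappa\sum_{\rm cyclic}\frac{(w'_1\cdot w_2)(w'_1\cdot w_3)(w_2\cdot w_3)}{2p_1\cdot\ell}.\tag{5.4}
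$$

Equations (5.3) and (5.4) contain all 75 $GMMM$ representatives of [6].

For massive helicities $\pm2$, the higher-dimensional amplitudes tend to those of four-dimensional gravity, which grow as $E^2$. This proves Table 1 for $k=2$, and for $k=3$ with $b=0$.

### 5.2 Maximal amplitudes of low multiplicity

All remaining cases are generated by the amplitudes in Table 2.

| Row | Parameters | $(k,r)$ | $x_*$ | States | Leading coefficient $\propto$ |
|---|---|---|---|---|---|
| 1 | all | $(4,0)$ | $0$ | $T\pi^3$ or $\pi^4$ | $a-\rho b$ or $c_3$ |
| 2 | $b\ne0$ | $(3,1)$ | $2$ | $G\pi^3$ | $b$ |
| 3 | $b\ne0$ | $(4,1)$ | $2$ | $GAA\pi^2$ | $b^2$ |
| 4 | $b\ne0$ | $(5,0)$ | $0$ | $TAA\pi^2$ or $\pi^5$ | $b(a-\rho b)$ or $c_4$ |
| 5 | $b=0,\ a\ne0$ | $(4,1)$ | $2$ | $G\pi^4$ | $a$ |
| 6 | $b=0,\ a\ne0$ | $(5,0)$ | $0$ | $\pi^5$ | $\rho a$ |
| 7 | $a=b=0$ | $(4,1)$ | $1$ | $GA\pi^3$ | $1$ |
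| 8 | $a=b=0$ | $(4,2)$ | $2$ | $GG\pi^4$ | $1$ |
| 9 | $a=b=0$ | $(5,0)$ | $-1$ | $TA\pi^3$ | $\rho$ |
| 10 | $a=b=0$ | $(5,1)$ | $0$ | $TG\pi^4$ | $\rho$ |

*Table 2. Each row contains a maximal amplitude with at least two helicity-0 legs. Rows 6, 9 and 10 are needed only when $\rho\ne0$.*

**Rows 1–4 and 6.** By (3.8), the leading $\pi^4$ and $\pi^5$ amplitudes are proportional to $c_3$ and $c_4$ times the Gram determinants of three and four momenta. These determinants are generically nonzero. Vector exchange does not contribute at this order, and tensor exchange first contributes at six points.

The cubic vertex of $J$ is proportional to

$$
\det(\epsilon,p_1,p_2,p_3)^2\ \propto\ (p_1\cdot\mathsf f\,p_2)^2.\tag{5.5}
$$

This uses only momentum conservation and the (anti-)self-duality of $\mathsf f$, so it holds for off-shell scalars. By (3.10) and (3.6), its coefficient is proportional to $b$ for a $G$ leg and to $a-\rho b$ for a $T$ leg.

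For $GAA\pi^2$ and $TAA\pi^2$, the only leading diagram joins this vertex to (3.2). The factor $\Box\pi$ cancels the propagator, leaving a multiple of $b\,[F_3F_4](p_1\cdot\mathsf fp_2)^2$. This is nonzero for equal vector helicities.

Finally, if $a=\rho b$, then (3.9) gives

$$
c_3=-(1+b^2-2\rho b),\qquad c_4=-\tfrac83b(1-\rho^2).
$$

Since $|\rho|<1$, the two coefficients in row 1 never vanish together. The same holds in row 4.

**Rows 5, 7 and 8.** By (ii) and (iii), only a single quartic vertex can reach the required excess. For row 5 it comes from (3.10), for row 7 from (3.15), and for row 8 from (3.16). Appendix B shows that each is nonzero on shell.

**Rows 9 and 10.** A tree containing a cubic vertex has total excess at most $r-2$, so only quintic vertices contribute. At leading order, the $T$ leg is a solution of $\mathcal Eh'_\pm=0$ on $\bar g$. By (4.1), the relevant vertices have $p=l=1$. Those of the form $h'\cdot\mathcal EH$ vanish, which leaves the terms of $W$ linear in $h'$ and quartic in $\xi$.

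By exchange symmetry, these terms depend on $h'$ only through

$$
\delta\hat g=\tfrac12(h'_++h'_-)=-\tfrac12\rho\,\chi'.
$$

This perturbation keeps $\hat g$ Ricci-flat, so $T$ acts as an additional graviton with a coupling proportional to $\rho$. Rows 9 and 10 therefore follow from rows 7 and 8.

### 5.3 Arbitrary multiplicity and strong coupling

Under joining, both $k-2$ and $r$ are additive. Every amplitude in Table 2 has two helicity-0 legs, so these amplitudes can be joined into chains. In each chain below, $x_*$ is additive at every step, and Section 4.3 shows that the result is maximal.

**Case $b\neq0$, with $r\le k-2$.** If $k-2-r$ is even, use $r$ copies of row 2 and $(k-2-r)/2$ copies of row 1. If it is odd and $r\ge1$, use row 3 once, row 2 $r-1$ times, and row 1 $(k-3-r)/2$ times. If $r=0$ and $k$ is odd, use row 4 once and row 1 $(k-5)/2$ times. In each case the total excess is $2r$.

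**Case $b=0$, $a\ne0$.** For even $k$ and $2r\le k-2$, join $(k-2)/2$ amplitudes, taking $r$ from row 5 and the rest from row 1. For odd $k\ge5$ and $2r\le k-5$, join row 6 to $(k-5)/2$ such amplitudes. The total excess is $2r$.

**Case $a=b=0$.** For even $k$ and $r\le k-2$, distribute the gravitons among $(k-2)/2$ amplitudes from rows 1, 7 and 8. The total excess is $r$. For odd $k\ge5$ and $r\le k-4$, join row 9 or 10 to $(k-5)/2$ such amplitudes. The total excess is $r-1$.

For larger $r$, the bound (4.3) is independent of $r$, and (4.4) shows that it is still attained. This completes the proof of Table 1.

Maximising over the particle content at fixed $N\geq4$ gives

$$
\max_{k+r=N}\Gamma(k,r)=\begin{cases}2N-3,&N\text{ odd and }\beta_1=\beta_3=0,\\ 2N-2,&\text{otherwise}.\end{cases}\tag{5.6}
$$

The dimensionless quantity $E^{N-4}\mathcal A_{k,r}$ becomes of order one at the parametric scale

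$$
\Lambda_\lambda=(m_{\rm Pl}m^{\lambda-1})^{1/\lambda},\qquad \lambda=1+\frac{\Gamma(k,r)-2}{N-2}\le3.\tag{5.7}
$$

For $\beta_-\neq0$, a sector becomes strongly coupled at $\Lambda_3$ exactly when $r\le k-2$.

### 5.4 Comparison with four-point amplitudes

The results of [6] give independent checks.

- Equation (3.8) gives the four-scalar amplitude $c_3\,stu/(48m_*^2m^4)$. This agrees with [6], including its sign and normalisation.
- The $E^6$ terms of the $G\pi^3$ and $T\pi^3$ amplitudes in [6] are proportional to $b$ and $a-\rho b$, as in Table 2.
- For outgoing massive helicities $(2,-2)$ in the centre-of-mass frame, the two vectors $w_i$ are parallel and (5.4) vanishes. This explains the five $\beta_-$-independent $GMMM$ amplitudes found in [6].

## 6 Discussion

We have determined the fixed-angle growth of every tree-level sector of bimetric theory. At fixed $k$, external gravitons raise the growth only up to a ceiling. For $\beta_-\ne0$, each graviton below the ceiling adds two powers of the energy. Setting $\beta_-=0$ lowers the ceiling for $k\geq3$, and setting $\beta_+=0$ as well reduces the gain per graviton to one power. No other tuning changes any $\Gamma(k,r)$, apart from the vanishing of odd sectors at the exchange-symmetric point.

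The results concern tree amplitudes at generic fixed angles around proportional Minkowski backgrounds. For $k\ge4$ we have found the maximal exponent, but not the full finite-energy amplitudes or the exponent of each helicity configuration. For $k=3$, a closed form for $\mathcal T_r$ with $r\ge2$ would make (5.3) fully explicit. It would also be useful to learn whether the softer amplitudes of the model with $\beta_1=\beta_3=0$ reflect a symmetry.

## Appendix A. Reduction of the quartic scalar term

Let $\xi=\nabla\pi$, so that $B=\Pi$ and $\nabla\sigma=\Pi\xi$. Write $R(P,Q)=R_{\alpha\mu\beta\nu}P^{\alpha\beta}Q^{\mu\nu}$ and define

$$
I=\int\big([\Pi][\mathcal R\Pi]-[\mathcal R\Pi^2]\big),\quad K=\int R(\Pi,\xi\nabla\sigma),\quad L=\int(\xi^2)^2R_{\alpha\mu\beta\nu}R^{\alpha\mu\beta\nu}.
$$

The Riemann tensor is divergence-free, so one integration by parts gives $\int[\mathcal R\nabla\nabla\sigma]=K$. We also have $\nabla\nabla\sigma=\xi\cdot\nabla\Pi+\Pi^2+\mathcal R$. Moving the derivative off the curvature in $\mathcal R'$ therefore yields

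$$
\int[\mathcal R'\Pi]=-I-3K+\int[\mathcal R^2].\tag{A.1}
$$

In four dimensions, a Weyl tensor and a symmetric matrix $P$ satisfy $[P]R(P,P)=2R(P^2,P)$. It suffices to check this for diagonal $P$ with eigenvalues $P_i$. The difference of the two sides is then

$$
2\sum_{i<j<l}P_iP_jP_l\,(K_{ij}+K_{jl}+K_{il}),
$$

where $K_{ij}$ are the sectional curvatures. Each bracket vanishes by Ricci flatness. Varying the identity at $P=\Pi$ in the direction $\xi\xi$ gives

$$
\int\xi^2R(\Pi,\Pi)=4K-2I.\tag{A.2}
$$

Alternatively, integrate one factor of $\Pi$ by parts. We use the Ricci identity and the four-dimensional identity $R_{\alpha\mu\beta\nu}R^{\alpha\mu\beta}{}_\lambda=\frac14\bar g_{\nu\lambda}\mathrm{Riem}^2$. Together they give $R_{\alpha\mu\beta\nu}\nabla^\mu\Pi^{\alpha\beta}=-\frac18\mathrm{Riem}^2\,\xi_\nu$, so

$$
\int\xi^2R(\Pi,\Pi)=-2K+\tfrac18L.\tag{A.3}
$$

Thus $I-3K=-L/16$. By (3.15) and (A.1), $\int W_4=\frac16(I-3K+\int[\mathcal R^2])$, which is (3.16).

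## Appendix B. Three contact amplitudes

Consider four massless momenta $p_i=\lambda_i\tilde\lambda_i$ and a graviton with $\mathsf f\propto\tilde\lambda_\ell\tilde\lambda_\ell$. Choose $\tilde\lambda_i=(1,z_i)$ and $\tilde\lambda_\ell=(0,1)$. Momentum conservation requires $\sum_i\lambda_i=0$ and fixes $\lambda_\ell$, leaving the $z_i$ free. Up to common factors,

$$
p_i\cdot\mathsf fp_j=\langle ij\rangle,\qquad p_i\cdot p_j=(z_i-z_j)\langle ij\rangle .
$$

**Row 5.** For $b=0$, the quartic term of (3.10) is proportional to $a$ times the variation of $J$ under $\delta\pi=\sigma$. By (5.5), the amplitude is proportional to

$$
a\sum_{i<j}(z_i-z_j)\langle ij\rangle\langle i'j'\rangle^2,
$$

where $\{i',j'\}$ is the complementary pair. Using $\sum_i\lambda_i=0$, the coefficient of $az_1$ is

$$
\langle12\rangle\langle34\rangle^2+\langle13\rangle\langle24\rangle^2+\langle14\rangle\langle23\rangle^2=-\langle12\rangle\langle13\rangle\langle14\rangle\neq0.
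$$

**Row 7.** Let leg 4 be the vector, with helicity of opposite sign to the graviton and polarisation $w\propto\lambda_4\tilde\lambda_\ell$. Then $\mathsf fw=0$, $\ell\cdot w=0$ and $p_i\cdot w\propto\langle i4\rangle$. On shell $[B]=0$.

The first and third terms of (3.15) therefore vanish. The second and fourth each contribute $-\frac13\,p_4\cdot\mathcal R\Pi w$, up to a common phase. Since $\mathcal R\propto(\mathsf f\xi)(\mathsf f\xi)$, the amplitude is proportional to

$$
\sum_{\text{permutations of }1,2,3}\langle13\rangle\langle14\rangle\langle24\rangle=3\langle14\rangle\langle24\rangle\langle34\rangle\ne0.
$$

**Row 8.** Take two gravitons of opposite helicity, with $\mathsf f\propto\tilde\lambda_\ell\tilde\lambda_\ell$ and $\mathsf f'\propto\lambda_{\ell'}\lambda_{\ell'}$. Their cross term in $\mathrm{Riem}^2$ vanishes. Their cross term in $[\mathcal R^2]$ is proportional to $(\xi\cdot\mathsf f\mathsf f'\xi)^2\propto(\omega\cdot\xi)^4$, where $\omega=\lambda_{\ell'}\tilde\lambda_\ell$. By (3.16), the amplitude is proportional to $\prod_{i=1}^4\omega\cdot p_i$, which is generically nonzero.
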